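\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{A rigorous determination of the Franz-Parisi configurational entropy
in liquids of identical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The configurational entropy $\Sigma(T)$ of a liquid can be defined from the
free energy $V(Q)$ of two copies with mutual overlap $Q$. The definition
requires a first-order transition between the coupled copies, which shows up
as a linear part of $V(Q)$. So far this transition has been inferred from
simulations and approximate theories. Here we prove that it exists in the
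thermodynamic limit, in every dimension $d\ge2$, for a class of one-component
liquids with a repulsive pair potential of finite range. The class contains
explicit radial potentials, and the overlap is the collective one used in
simulations. We obtain the onset of the transition, the coexisting overlaps
and $\Sigma(T)$ from two Mayer integrals, up to errors that vanish with a
small parameter of the potential. We also find that the linear part depends
on the ensemble. It has a finite length at fixed chemical potential, but its
length vanishes with the same parameter at fixed density, because the two
phases have different densities.
\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic theories of the glass transition are built around the
configurational entropy, which counts the amorphous states available to a
liquid. These states have no sharp definition in finite dimensions, so a
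measurement has to replace the count by something else. Berthier and
Coslovich~\cite{BC} proposed to use a free energy difference. They measured
the annealed Franz-Parisi potential $V(Q)$~\cite{FP} of two equilibrium copies
of a liquid and set
\be
\Sigma(T)=\frac1T\left[V(Q_{\rm high})-V(Q_{\rm low})\right].
\label{def}
\ee
Here $Q_{\rm low}$ is the overlap of independent copies, and $Q_{\rm high}$ is
the overlap of the localized phase when an attraction $\epsilon$ between the
copies brings it to coexistence with the delocalized one.
Equation~(\ref{def}) has a meaning only if these two phases exist, that is, if
$V(Q)$ has a linear part. Simulations of up to 256 particles per copy
indicated that this happens below a temperature $T_c$~\cite{BC,B13,PS}.

The approach has since been taken to much lower
temperatures~\cite{ceiling}. Finite size scaling supports a transition of the
quenched version in three dimensions~\cite{BJ,GBT}. The dependence on the
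tolerance in the overlap has been studied with integral equations and
simulations~\cite{GTB}, and the annealed potential has been related to a
R\'enyi entropy~\cite{JBO,JJKO}. In plaquette spin models, exact dualities
combined with simulations locate a transition line~\cite{Garrahan,JG}.

Two points remain unsettled. First, we know of no published proof that the
transition exists in an off-lattice liquid in finite dimensions. Small systems
can mislead: in two dimensions the quenched potential is nonconvex in small
boxes, although finite size scaling finds no transition~\cite{GBT}. Proofs of
first-order transitions without a symmetry are scarce even for a single
liquid. They use four-body forces~\cite{LMP}, a partition of space into
boxes~\cite{HJLP}, saturated interactions~\cite{DRC}, or specially constructed
algebraic tails~\cite{OAI}. Second, the simulations are performed at fixed
density. Coexisting phases share their pressure and chemical potential, but
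need not share their density, and it is not evident that a linear part of
$V(Q)$ survives this constraint.

\section{Results}

We settle both points for a class of liquids made of identical particles. We
prove that the transition exists, we compute $\Sigma(T)$, and we show that the
linear part belongs to the ensemble with fixed chemical potential.

The class is defined through the Mayer function $f=1-e^{-\beta u}$ of the pair
potential $u\ge0$. We write the number density as $n\rho$, with $n$ large, so
that many particles lie within the range of $u$. Each of them interacts with
only a few others, because $f$ is supported on a volume of order $1/n$. We
require that the Fourier transforms of $nf$ and $nf^2$ be close to those of
$vJ$ and $wJ$, where $J$ is a fixed kernel of unit integral and $0<w\le v$.
A parameter $\eta$ measures the accuracy, and we call such liquids
$\eta$-sparse (see Materials and methods). Up to $\eta$,
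\be
v=n\int f,\qquad w=n\int f^2 ,
\ee
so that $v\rho$ is twice the second virial coefficient times the number
density. An example is a radial potential made of a small hard core and thin
concentric barriers of unit height, for which $v=1-e^{-1/T}$ and $w=v^2$.

We place two copies in a periodic box of side $L$, each at fugacity $nz$ with
$z=\rho_0e^{v\rho_0}$. For small $\eta$ this corresponds to reduced density
$\rho_0$, and we put $N=n\rho_0L^d$. As in Ref.~\cite{BC}, the overlap counts
all close pairs, without reference to particle labels:
\be
Q_{12}=\frac1N\sum_{i,j}{\bf 1}\big(|{\bf r}_{1,i}-{\bf r}_{2,j}|<a\big),
\qquad
\beta V(Q)=-\lim_{L\to\infty}\frac1N\ln{\rm Prob}(Q_{12}\ge Q).
\label{VQ}
\ee
The copies are independent in Eq.~(\ref{VQ}), so $V(Q_{\rm low})=0$. Coupling
them multiplies the statistical weight by $e^{\beta\epsilon NQ_{12}}$.

Two coupled copies form a mixture of unbound particles, with reduced densities
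$\rho_1$ and $\rho_2$, and of dimers, with density $\rho_b$. A dimer has one
particle in each copy, as in the cloned liquid of Ref.~\cite{MP}. The second
virial free energy of this mixture is
\be
\Phi(\rho)=\sum_{\alpha=1,2,b}\rho_\alpha\Big(\ln\frac{\rho_\alpha}{z_\alpha}-1\Big)
+\frac v2\left[(\rho_1+\rho_b)^2+(\rho_2+\rho_b)^2\right]-\frac w2\rho_b^2 .
\label{Phi}
\ee
Here $z_1=z_2=z$, $z_b=\zeta z^2$ and
$\zeta=n\Omega_a(e^{\beta\epsilon}-1)$, where $\Omega_a$ is the volume of a
ball of radius $a$. The last term drives the transition: two dimers that avoid
each other in one copy also do so in the other. With $\kappa=w/v$, define
\be
\cL_\kappa(X)=X+\ln X+\frac{1+X}{\kappa(1+X)-2},\qquad
\cL_c(\kappa)=\min_{X>2/\kappa-1}\cL_\kappa(X).
\ee
When
\be
v\rho_0+\ln(v\rho_0)>\cL_c(\kappa),
\label{crit}
\ee
there is one value $\zeta_*$ at which $\Phi$ has two minimizers
$\rho^\pm=(m_\pm,m_\pm,b_\pm)$, with $b_-<b_+$. Both satisfy
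\be
me^{v(m+b)}=z,\qquad b=\zeta_*m^2e^{wb},\qquad
2m+b+v(m+b)^2-\tfrac12wb^2=p_* ,
\label{coex}
\ee
with the same reduced pressure $p_*$. Our central result is the following.

\medskip\noindent{\bf Theorem.} {\it Fix $d\ge2$, $v$, $w$, $\rho_0$ and
$\delta>0$. If $\eta$ is small enough, every $\eta$-sparse liquid has the
following properties.

(i) If Eq.~(\ref{crit}) holds, $V(Q)$ is exactly linear on an interval
$[Q_-,Q_{\rm high}]$ whose end points are within $\delta$ of $b_-/\rho_0$ and
$b_+/\rho_0$. Its slope $\epsilon_c$ and the entropy (\ref{def}) are given,
within $\delta$, by
\be
\beta\epsilon_c=\ln\frac{\zeta_*}{n\Omega_a},\qquad
\Sigma=Q_{\rm high}\ln\frac{\zeta_*}{n\Omega_a}
-\frac{p_*-2\rho_0-v\rho_0^2}{\rho_0}.
\label{Sigma}
\ee
In every sufficiently large box there is a field at which the overlap is
bimodal: it lies within $\delta$ of each of the two values $b_\pm/\rho_0$ with
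probability at least $\frac12-\delta$.

(ii) If Eq.~(\ref{crit}) fails, $V(Q)$ has no linear part longer than $\delta$
in the range $Q_{\rm low}\le Q\le1/\delta$.

(iii) If each copy has a fixed number of particles, at reduced density
$\rho_0$, then $V(Q)$ has no linear part longer than $\delta$ above
$Q_{\rm low}$, whether or not Eq.~(\ref{crit}) holds.}
\medskip

The limit $L\to\infty$ is taken at fixed $\eta$. Part (i) therefore describes
a true singularity of a liquid with finite density and finite interaction
range. Only its location is asymptotic in $\eta$. The required smallness of
$\eta$ is uniform on compact sets of parameters obeying Eq.~(\ref{crit}), so a
single potential displays a line of transitions.

For impenetrable barriers, $\kappa=1$. The minimum of $\cL_1$ is at the root
$X\simeq2.170$ of $X^3-X^2-3X+1=0$, and Eq.~(\ref{crit}) becomes
$v\rho_0>4.215\ldots$. This threshold depends neither on the dimension nor on
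the details of the potential. For barriers of unit height,
$v=\kappa=1-e^{-1/T}$. On cooling, the left side of Eq.~(\ref{crit}) increases
and the right side decreases. For every $\rho_0>4.215\ldots$ there is thus one
temperature $T_c(\rho_0)$ such that Eq.~(\ref{crit}) holds exactly when
$T<T_c$. As $T$ approaches $T_c$, the gap $b_+-b_-$ closes while $b_+$ and
$\zeta_*$ stay positive. The entropy (\ref{Sigma}) therefore appears with a
finite value, as reported in Ref.~\cite{BC}.

Part (iii) amends the usual picture of a straight segment at fixed
density~\cite{BC,GTB}. The first of Eqs.~(\ref{coex}) shows that the localized
phase is denser than the delocalized one. At fixed total density the chemical
potential must then drift as one phase is converted into the other, and the
coexistence field drifts with it.

\section{Discussion}

The theorem gives Eq.~(\ref{def}) a meaning in the thermodynamic limit, in two
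and three dimensions, for identical particles with pair forces. It also
suggests that $\Sigma$ should be measured in an ensemble where the density can
adjust. Whether the density difference is appreciable in standard glass
formers is a question for simulations.

The result has definite limits. The potentials are chosen to provide a small
parameter, and the tolerance $a$ is small. The harmonic and Lennard-Jones
mixtures of Ref.~\cite{BC} are not covered. We treat the annealed potential
only. Above $T_c$ we show that any jump of the overlap is small, not that it is
absent, and we say nothing about critical exponents.

The theorem is also purely static, so it does not test the Adam-Gibbs relation.
It does call for care in reading $\Sigma$ as a number of metastable states.
Since $w=2v(T)-v(T/2)$ up to $O(\eta)$, the onset (\ref{crit}) is fixed by the
second virial coefficient at $T$ and at $T/2$. Moreover, Eq.~(\ref{Sigma})
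contains the term $-Q_{\rm high}\ln(n\Omega_a)$, which is the cost of locating
a particle within the tolerance. This is in line with the sensitivity to $a$
found in Ref.~\cite{GTB} and with the R\'enyi interpretation of
Ref.~\cite{JBO}.

\section{Materials and methods}

{\bf Models --}
Let $\psi$ be the uniform probability density on the ball of radius $2\sqrt d$,
which fixes the unit of length, and let $J=\psi*\psi$. This kernel is radial
and Lipschitz, and $0\le\hat J\le1$. Fix a constant $C_0\ge2$. An even
potential $u\ge0$, with parameters $\beta$, $n$ and $a$, is $\eta$-sparse if:

(A1) $u=\infty$ for $|r|\le2a$, $u=0$ for $|r|>4\sqrt d+1$, and the set
$\{u>0\}$ has volume at most $C_0/n$;

(A2) $|n\hat f(k)-v\hat J(k)|\le\eta$ and
$|n\widehat{f^2}(k)-w\hat J(k)|\le\eta$ for all $k$;

(A3) $n\ge1/\eta$, $n\Omega_a\le\eta$, and
$n\int|f(r+r')-f(r)|\,dr\le\eta$ for $|r'|\le2a$.

For the radial example, take $n\ge\max(1/\eta,J(0))$ and set $u=1$ on the
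shells
\be
\mathcal S=\bigcup_{i\ge0}\big\{\,i\sigma\le|r|<i\sigma+\sigma J(i\sigma)/n\,\big\}.
\ee
Set $u=\infty$ in the core and $u=0$ elsewhere. As the spacing $\sigma$ tends
to zero, $n{\bf 1}_{\mathcal S}\to J$ weakly, by Riemann sums. The Fourier
transforms then converge uniformly on bounded sets of $k$. They are also small
at large $k$, uniformly in $\sigma$, because the functions are bounded, radial
and compactly supported, and the Fourier transform of a sphere decays when
$d\ge2$. Choosing $\sigma$ and then $a$ small gives (A1)--(A3) at all
temperatures, with $v=1-e^{-1/T}$ and $w=v^2$.

{\bf Method of proof --}
Equation~(\ref{Phi}) is of the type that becomes exact for hard spheres with
random shifts~\cite{MK}. The difficulty is that an approximate free energy,
however accurate, cannot distinguish a transition from a sharp crossover. We
therefore use the approximation only near large interfaces. Away from them we
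compare the system with exact equilibrium states at two nearby fields, which
produces no error proportional to the volume. An induction on the size of the
interfaces then shows that they are rare.

The contours and the use of a kernel $\psi*\psi$ follow Ref.~\cite{LMP}. In
place of a cluster expansion, we reveal the particles in a random order. This
device comes from entropy methods in combinatorics~\cite{Rad}, and the
resulting variational formula is related to that of Ref.~\cite{BDM}. Fixing
the local state by revealing a small fraction of the variables is the pinning
idea of Ref.~\cite{Mon}. The full proof is in the Supplementary information.

\appendix
\section{Supplementary information}

Below, $o(1)$ tends to zero with $\eta$, uniformly in $L$. Positive constants
$C,c_0,c_1$ depend only on $d,v,w,C_0$ and a compact range of fugacities. The
side $L$ is a large integer, and the box is tiled by closed unit cubes.
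Distances between cubes are taken in the maximum norm, and $|A|$ is the volume
of a union of cubes. A constant $r_0$ bounds the range of all kernels.

\subsection{Monomers and dimers}

Write $e^{\beta\epsilon NQ_{12}}$ as a product over pairs of
$1+(e^{\beta\epsilon}-1){\bf 1}(|{\bf r}_{1,i}-{\bf r}_{2,j}|<a)$, and expand.
Because of the core, a particle has at most one partner, so the selected pairs
are disjoint. We call them dimers.

The partition function $Z$ of the two copies is then exactly that of a gas of
objects $\xi=(x,\tau)$ of three classes $\alpha=1,2,b$. A dimer is located at
its particle in copy 1, and $\tau$ records the class and, for a dimer, the
displacement of the partner. The reference measure is $d\xi=n\,dx\,d\tau$,
where $d\tau$ gives unit mass to each class and is uniform on displacements.
The fugacity is $z_\alpha$; we write it simply as $z$ inside formulas that
depend on $\xi$. Two objects have a Boltzmann factor $g(\xi,\xi')\in[0,1]$,
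the product of the factors in the two copies.

The number $N_b$ of dimers obeys $N_b\le NQ_{12}$ and
$\E N_b=(1-e^{-\beta\epsilon})\,\E NQ_{12}$. When $\zeta$ lies in a compact
subset of $(0,\infty)$, (A3) gives $e^{-\beta\epsilon}=O(\eta)$. It is
therefore enough to study $N_b$.

Let a bar denote the average over $\tau$ within each class, and define
\be
(\sF\phi)(\xi)=\int[1-g(\xi,\xi')]\phi(\xi')\,d\xi',\qquad
\sK\phi=K\,J*\bar\phi,\qquad
K=\begin{pmatrix}v&0&v\\0&v&v\\v&v&2v-w\end{pmatrix}.
\ee
With zero displacements, the entries of $1-g$ are $0$, $f$ or $2f-f^2$. By
(A3) and the Schur test, the displacements change $\sF$ by $O(\eta)$ in
operator norm. Plancherel's identity and (A2) then give
\be
\|\sF-\sK\|_{L^2\to L^2}\le C\eta .
\label{op}
\ee
Both kernels have finite range, so
$\int_A|(\sF-\sK)\phi|\,d\xi\le C\eta n|A|\,\|\phi\|_\infty$. By (A1), the set
of $\xi'$ with $g(\xi,\xi')<1$ has measure at most $C$.

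Put $p_L=\ln Z/(nL^d)$. Cut the box into large cubes. Dropping the repulsion
between them bounds $Z$ from above, up to a surface term, since the core limits
the number of overlapping pairs per unit volume. Leaving empty corridors
between them bounds $Z$ from below. Hence $p_L$ has a limit $p(\epsilon)$.
Chernoff's bound, and Cram\'er's theorem for the independent cubes, give
\be
\beta V(Q)=\sup_{\epsilon\ge0}
\Big[\beta\epsilon Q-\frac{p(\epsilon)-p(0)}{\rho_0}\Big].
\label{Leg}
\ee
The linear parts of $V$ above $Q_{\rm low}$ are thus the jumps of
$\rho_0^{-1}\partial p/\partial(\beta\epsilon)$.

\subsection{Second virial free energy}

Write $\Phi(\rho)=I(\rho)+\frac12\rho\cdot K\rho$, where $I$ is the first sum
in Eq.~(\ref{Phi}), and put $p_{\rm mf}=-\min\Phi$.

\medskip\noindent{\bf Lemma 1.} {\it $\Phi$ has a unique minimizer, except
when Eq.~(\ref{crit}) holds and $\zeta=\zeta_*$. In that case it has exactly
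two. Their Hessians are positive definite and $m_-+b_-<m_++b_+$.}

\noindent{\it Proof.} At fixed $\rho_b=b$, $\Phi$ is strictly convex. Its
minimum $G(b)$ is reached at $\rho_1=\rho_2=m$, with $me^{v(m+b)}=z$. Then
\be
G'=\ln\frac{b}{\zeta m^2}-wb,\qquad G''=\frac1b+\frac{2v}{1+vm}-w ,
\ee
and $G'$ runs from $-\infty$ to $+\infty$. Put $X=vm$, so that
$vb=\ln(vz/X)-X$. Then $G''<0$ exactly when $X>2/\kappa-1$ and
$\cL_\kappa(X)<\ln(vz)$.

The derivative of $\cL_\kappa$ has the sign of
$[\kappa(1+X)-2]^2(1+1/X)-2$. This expression is increasing on the range of
$X$, where $X>1$. So $\{G''<0\}$ is an interval when Eq.~(\ref{crit}) holds
and is empty otherwise. Outside the closure of this interval, $G''>0$, except
at one point in the case of equality in Eq.~(\ref{crit}). The common tangent
construction gives $\zeta_*$ and the two minimizers, at which $G''>0$. Finally
$m+b=v^{-1}\ln(z/m)$ increases strictly with $b$. $\square$
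\medskip

For a bounded profile $\varrho(x)\in[0,C]^3$, the identity $J=\psi*\psi$ gives
\be
F[\varrho]:=\int\Big[I(\varrho)+\tfrac12\varrho\cdot\sK\varrho+p_{\rm mf}\Big]dx
=\int\Big\{\big[\Phi(\psi*\varrho)+p_{\rm mf}\big]
+\big[\psi*I(\varrho)-I(\psi*\varrho)\big]\Big\}dx .
\label{F}
\ee
Both brackets on the right are nonnegative. At $\zeta=\zeta_*$, Lemma~1 and the
uniform convexity of $I$ on bounded sets show that their sum is at least
\be
c_0\min_{s=\pm}\int\psi(x-x')\,|\varrho(x')-\rho^s|^2\,dx' .
\label{coer}
\ee
Call a cube $\theta$-good, with sign $s$, if $|\varrho-\rho^s|\le\theta$ on it,
and $\theta$-bad if this fails for both signs. Suppose that $\varrho$ is
$C$-Lipschitz on a $\theta$-bad cube and its neighbors. For $x$ in that cube,
$\psi(x-\cdot)$ covers all these cubes. By Eq.~(\ref{coer}), the cube
contributes at least some $c_1(\theta)>0$ to $F$.

\subsection{Sequential representation}

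Give each object an independent label, uniform in $[0,1]$, and regard it as an
arrival time. Let $\cF_t$ be the history up to time $t$, and let $W_t(\xi)$ be
the product of $g(\xi,\xi')$ over earlier objects $\xi'$. Given $\cF_t$, the
later objects form a Gibbs gas of fugacity $(1-t)zW_t$, with partition function
$Z_t$. The arrival intensity is therefore
\be
\lambda_t(\xi)=zW_t(\xi)\,y_t(\xi)=\E[\,zW_1(\xi)\,|\,\cF_t],\qquad
y_t(\xi)=\E\Big[\prod_{\xi'\ \rm later}g(\xi,\xi')\,\Big|\,\cF_t\Big].
\ee
It is a bounded martingale. Between arrivals,
$\partial_t\ln Z_t=-\int\lambda_t\,d\xi$. An arrival at $\xi$ multiplies $Z_t$
by $y_t(\xi)$. Since $Z_0=Z$ and $Z_1=1$, every allowed history satisfies
\be
\sum_i\ln y_{t_i}(\xi_i)=\iint\lambda\,d\xi\,dt-\ln Z .
\label{path}
\ee

Now take any arrival process whose intensity $\lambda'$, in any filtration,
vanishes where $W_t=0$. Define its cost density and a divergence by
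\be
\varphi[\lambda']=\lambda'\Big(\ln\frac{\lambda'}{zW}-1\Big)\ge-z,\qquad
\cB(\lambda',\lambda)=\lambda'\ln\frac{\lambda'}{\lambda}-\lambda'+\lambda\ge0 .
\ee
Averaging Eq.~(\ref{path}) over this process gives
\be
\E\iint\varphi[\lambda']=-\ln Z+\E\iint\cB(\lambda',\lambda)\ \ge\ -\ln Z ,
\label{var}
\ee
with equality for the equilibrium process.

Fix the small time $t_0=1/\lfloor\eta^{-1/(2d+8)}\rfloor$, and call objects
with label at most $t_0$ early. Let $\cD$ be a discrete,
$\cF_{t_0}$-measurable random variable with Shannon entropy $H$. The
equilibrium process conditioned on $\cD$ has an intensity $\lambda^{\cD}$,
which equals $\lambda$ after $t_0$. For point processes in their own
filtration, $\E\iint\cB$ is the relative entropy of the two laws~\cite{Bre}.
Averaging over $\cD$ gives
\be
\E\iint\cB(\lambda^{\cD},\lambda)=H,\qquad
\E\iint\varphi[\lambda^{\cD}]=-\ln Z+H .
\label{cond}
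\ee

\subsection{Local structure}

Call a field $e_t(\xi)$ {\it negligible} if
\be
\E\int_A|e_t|\,d\xi\le o(1)\,n\,\E|A|+Cn^{1/4}H
\label{neg}
\ee
for all $t\ge t_0$, every such $\cD$, and every union of cubes $A$ determined
by $\cD$. This property is preserved by $\sF$ and $\sK$, and by conditioning on
$\cF_{t'}$ with $t'\ge t_0$. Define
\be
M=\sK\lambda_{t_0},\qquad \varrho=ze^{-M}.
\ee
The profile $\varrho(x)$ is $\cF_{t_0}$-measurable, bounded and $C$-Lipschitz.

\medskip\noindent{\bf Lemma 2.} {\it The fields $y_t-e^{-(1-t)M}$,
$\lambda_{t_0}-\varrho$ and $M-\sK\varrho$ are negligible. Up to an error of
the form (\ref{neg}),
\be
\E\int_A\int_{t_0}^1\varphi[\lambda]\,dt\,d\xi
=n\,\E\int_A\Big[I(\varrho)+\tfrac12\varrho\cdot\sK\varrho\Big]dx .
\label{local}
\ee
Moreover $\E|N_b-n\int\varrho_b\,dx|=o(1)\,nL^d$.}

\noindent{\it Proof.} A cell $c$ is a cube of side $t_0$ together with a class.
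Let $\mu(c)$ be the number of early objects in $c$, divided by $t_0$. Let
$\lambda^*$ be $z$ times the product of $g$ over the objects that are not
early, and write $\lambda^*(c)=\int_c\lambda^*d\xi$.

Given the later objects, the early ones form a Gibbs gas of fugacity
$t_0\lambda^*$. Fix a deterministic $A$. Let $\vartheta=\pm t_0$ on each cell
of $A$, and $\vartheta=0$ elsewhere. At fugacity
$t_0\lambda^*e^{\upsilon\vartheta}$, with $0\le\upsilon\le1$, the density lies
between $1-Ct_0$ and $1$ times the fugacity. Integration over $\upsilon$ gives
\be
\ln\E\Big[e^{\sum_{\rm early}\vartheta}\,\Big|\,{\rm later}\Big]
\le t_0\int\vartheta\lambda^*d\xi+Ct_0^3\,n|A| .
\ee
Summing over the signs of $\vartheta$, we obtain
\be
\E\exp\Big[t_0^2\sum_{c\subset A}|\mu(c)-\lambda^*(c)|\Big]
\le\exp\big[C|A|\,(t_0^{-d}+t_0^3n)\big].
\ee
For any random variable $Y$ and event $D$, Jensen's inequality gives
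$\E[Y|D]\le\ln\E e^Y-\ln{\rm Prob}(D)$. Apply this to each value of $\cD$. For
random $A$ it yields
\be
\E\sum_{c\subset A}|\mu(c)-\lambda^*(c)|
\le C(t_0^{-d-2}+t_0n)\,\E|A|+t_0^{-2}H .
\label{cells}
\ee
This is of the form (\ref{neg}), because $t_0^{-1}\le n^{1/(2d+8)}$.

In particular, the mean number of early objects in $A$ obeys such a bound. So
$1-W_{t_0}$ and $\lambda^*-\lambda_1$ are negligible, and we may replace
$\lambda^*$ by $\lambda_1$ in Eq.~(\ref{cells}), keeping a bound of the form
(\ref{neg}). Conditioning on $\cF_t$ then replaces $\lambda_1$ by $\lambda_t$,
for any $t\ge t_0$. Hence the cell integrals of $\lambda_t$ and
$\lambda_{t_0}$ agree up to such an error. As $J$ is Lipschitz,
$\sK\lambda_t-M$ is negligible. By Eq.~(\ref{op}), so is $\sF\lambda_t-M$.

For $t_0\le t\le t'$, let $\Pi_{t'}(\xi)$ be the product of $g$ over labels in
$(t,t']$. Then
$\partial_{t'}\E[\Pi_{t'}|\cF_t]=-\E[\Pi_{t'}\sF\lambda_{t'}|\cF_t]$. This
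implies $y_t\ge e^{-C}$ and
\be
\big|\E[\Pi_{t'}|\cF_t]-e^{-(t'-t)M}\big|
\le\int_t^1\E\big[\,|\sF\lambda_{t''}-M|\ \big|\,\cF_t\big]\,dt'' .
\ee
With $t'=1$ we find that $y_t-e^{-(1-t)M}$ is negligible. Therefore so are
$\lambda_{t_0}-\varrho$ and $M-\sK\varrho$. With $t=t_0$ we find that
$\E[W_{t'}|\cF_{t_0}]-e^{-t'M}$ is negligible.

Now $\varphi[\lambda]=zW_ty_t(\ln y_t-1)$. Replace $y_t$, then condition on
$\cF_{t_0}$ and replace $W_t$. The result is $-\varrho[1+(1-t)M]$, whose time
integral is $-\varrho(1+M/2)+O(t_0)$. Since $\ln(\varrho/z)=-M$ and
$M-\sK\varrho$ is negligible, Eq.~(\ref{local}) follows.

Finally, take $A$ to be the whole box. Given the configuration, the number of
early dimers is binomial. So the sum of $\mu(c)$ over dimer cells differs from
$N_b$ by at most $(\E N_b/t_0)^{1/2}$ on average. By the above, this sum also
differs from $n\int\varrho_b$ by $o(1)\,nL^d$ on average. $\square$

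\medskip\noindent{\bf Lemma 3.} {\it $p_L=p_{\rm mf}+o(1)$ and
$\E F[\varrho]=o(1)L^d$.}

\noindent{\it Proof.} Use Eq.~(\ref{local}) on the whole box, and
$\varphi\ge-z$ at early times. This gives
$p_L\le p_{\rm mf}-L^{-d}\,\E F[\varrho]+o(1)$.

For the opposite bound, let $\rho$ minimize $\Phi$. Use the trial intensity
$\lambda'_t=\nu_tW_t$ with $\nu_t=\rho\,e^{tK\rho}$, products being taken class
by class. Put $\chi_t=J*(\bar W_t-e^{-tK\rho})$. Then
$\sK\lambda'_t=K\rho+K(\nu_t\chi_t)$. Since $W_t$ has drift
$-W_t\sF\lambda'_t$, the drift of $\chi_t$ is
\be
-(K\rho)\chi_t-J*\overline{W_t\big[K(\nu_t\chi_t)+(\sF-\sK)\lambda'_t\big]} .
\ee
At a given point, $\chi_t$ makes jumps of size at most $C/n$ at a rate at most
$Cn$. Translation invariance, Eq.~(\ref{op}) and Gronwall's lemma give
$\E|\chi_t|^2\le C(\eta^2+1/n)$. Hence $\E\bar\lambda'_t=\rho+o(1)$. As
$\varphi[\lambda']=\lambda'[\ln(\rho/z)+tK\rho-1]$, the total cost is
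$nL^d[\Phi(\rho)+o(1)]$. Equation~(\ref{var}) gives
$p_L\ge p_{\rm mf}-o(1)$, and both claims follow. $\square$
\medskip

The same proofs apply at $\epsilon=0$, with the dimers omitted. They give
$p(0)=2\rho_0+v\rho_0^2+o(1)$.

\subsection{Contours}

From here on, assume Eq.~(\ref{crit}) and write $\zeta=\zeta_*e^h$. We shall
choose, in this order, a small $\theta$, a large integer $R$, a small
$\delta_0$, and $\eta$. Constants $C_R$ may depend on $R$.

The function $p_L(h)$ is smooth and convex, with $p_L'=\E N_b/(nL^d)$. Since
$p_{\rm mf}(h)\ge p_*+b_\pm h$, Lemma~3 provides fields $h_-<h<h_+$, all
$o(1)$, such that
\be
p_L'(h_-)=b_-+\delta_0,\qquad p_L'(h)=\tfrac12(b_-+b_+),\qquad
p_L'(h_+)=b_+-\delta_0 .
\ee
At these fields we may evaluate $F$ at $\zeta_*$, at a cost $o(1)$ per unit
volume. By Lemma~3, for any fixed threshold a given cube is bad with
probability $o(1)$. Thus $\E\min_s\sup|\varrho-\rho^s|=o(1)$ on each cube.
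Together with $p_L'=\E\varrho_b+o(1)$, this has two consequences. At $h$, each
sign has probability $\frac12+o(1)$. At $h_s$,
\be
\E|\varrho(x)-\rho^s|\le C\delta_0 .
\label{ref}
\ee

We now work at the field $h$. Two cubes are adjacent if they touch. For
$\theta<|\rho^+-\rho^-|/2$, adjacent good cubes have the same sign. A
{\it contour} is a connected component of the set of cubes within distance
$2R$ of a bad cube. Fix an integer $1\le\ell\le L/4$. A contour is {\it large}
if its diameter is at least $\ell$, and {\it small} otherwise. Let $\Delta$ be
the union of the large contours, and $j_\ell$ the number of bad cubes in
$\Delta$. Each large contour contains at least $\ell/(4R+1)$ bad cubes.

We use the following fact~\cite{Timar}. In $\mathbb Z^d$, with $d\ge2$ and the
above adjacency, the sites adjacent to a finite connected set that belong to
the infinite component of its complement form a connected set. The exterior
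boundary of a small contour therefore carries a single sign.

Fill in the holes of the small contours; no large contour fits inside one. Give
each outermost filled contour the sign of its exterior boundary, and give every
other cube outside $\Delta$ its own sign. Adjacent cubes outside $\Delta$ then
receive the same sign. This splits the complement of $\Delta$ into two regions
$\Lambda_+$ and $\Lambda_-$.

Let $\cD$ record these regions and the bad cubes in $\Delta$. A large contour
with $i$ bad cubes, together with the signs along its boundary, can be chosen
in at most $L^dC_R^{\,i}$ ways. For a large enough constant $\tau_R$, the sum
of $e^{-\tau_Rj_\ell}$ over all values of $\cD$ is thus at most
$2\exp(L^de^{-\ell})$. The Gibbs inequality gives
\be
H\le\tau_R\,\E j_\ell+L^de^{-\ell}+1 .
\label{H}
\ee

Consider a cube of $\Lambda_s$ that touches $\Delta$. It lies in no filled
contour, so its own sign is $s$. All cubes within distance $2R-1$ of it are
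good, with sign $s$. The {\it rim} of $\Lambda_s$ consists of the cubes within
distance $R$ of such a boundary cube. Its volume is at most $CR^dj_\ell$.

All errors below will be bounded by a constant times
\be
\cE=\big[e_R+C_R(\delta_0+o(1))\big]\,n\,\E j_\ell+C_Rn^{1/4}H ,
\ee
where $e_R\to0$ as $R\to\infty$.

\medskip\noindent{\bf Lemma 4.} {\it On the rim of $\Lambda_s$,
$\ n\,\E\int_{\rm rim}|\varrho-\rho^s|\,dx\le C\cE$.}

\noindent{\it Proof.} We use a Combes-Thomas estimate~\cite{CT}. Put
$q=\varrho-\rho^s$. The center $x_0$ of a rim cube is the center of a ball of
radius $R'=R-2$ on which $|q|\le\theta$. Since $\rho^s$ is stationary for
$\Phi$, Lemma~2 gives
\be
(\mathsf D+\sK)q=e ,
\ee
with $e$ bounded and negligible. Here $\mathsf Dq=\ln(\varrho/\rho^s)$, so on
the ball $\mathsf D$ is a diagonal matrix within $C\theta$ of
${\rm diag}(1/\rho^s)$.

The symbol ${\rm diag}(1/\rho^s)+\hat J(k)K$ is a convex combination of
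${\rm diag}(1/\rho^s)$ and the Hessian of $\Phi$. We fix $\theta$ so small that
$\mathsf D+\sK\ge c_0$ on functions supported in the ball. Let
$\omega(x)=(e^{-\gamma|x-x_0|}-e^{-\gamma R'})_+$, with $\gamma\le1$. Within
the range of $\sK$,
$|\omega(x)-\omega(x')|\le C\gamma[\omega(x')+e^{-\gamma R'}]$. Taking the
scalar product of $(\mathsf D+\sK)\omega q=\omega e+[\sK,\omega]q$ with
$\omega q$ gives
\be
c_0\|\omega q\|_2\le\|\omega e\|_2+C\gamma\|\omega q\|_2+CR^{d/2}e^{-\gamma R}.
\ee
Fix $\gamma$ small enough to absorb the middle term. Since $e$ is bounded,
$\|\omega e\|_2\le e^{-\gamma R}+C_R\int_{\rm ball}|e|$. Summing over the rim
cubes proves the lemma, with $e_R=CR^{2d}e^{-\gamma R}$. $\square$

\subsection{Comparison with equilibrium states}

The next lemma bounds the cost of $\Lambda_s$ by the exact pressure at $h_s$.
Its error comes from the boundary alone.

\medskip\noindent{\bf Lemma 5.} {\it For $s=\pm$,
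\be
\E\int_{\Lambda_s}\int_0^1\varphi[\lambda^{\cD}]\,dt\,d\xi\ \ge\
-n\,p_L(h_s)\,\E|\Lambda_s|+(h_s-h)\,\E N_b(\Lambda_s)-C\cE .
\ee}

\noindent{\it Proof.} Fix the value of $\cD$. Let $X^1$ be the process at field
$h$ conditioned on this value, and $X^2$ the equilibrium process at $h_s$.
Realize both from one Poisson process, each accepting the points under the
graph of its own intensity~\cite{BM}.

Build a third process $X$ as follows. In $\Lambda_s$, accept a point of $X^1$
unless it interacts with an earlier point of $X$ that is not in $X^1$. Outside
$\Lambda_s$, apply the same rule to $X^2$.

Evaluate all costs at the field $h_s$. Where no rejection occurs, $X$ has the
intensity of the process it follows and a factor $W$ at least as large. Its
cost density is then no greater. Where rejection occurs, its cost density is
zero, which exceeds that of the followed process by at most $z$. Each rejection
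is caused by a point that belongs to just one of $X^1$, $X^2$ and lies within
$r_0$ of the boundary of $\Lambda_s$. Let $U$ be the mean number of such
points. Each of them blocks a set of measure at most $C$.

By translation invariance, the cost of $X^2$ outside $\Lambda_s$ is exactly
$-np_L(h_s)(L^d-|\Lambda_s|)$. Equation~(\ref{var}) applied to $X$ shows that
the cost of $X^1$ in $\Lambda_s$ is at least $-np_L(h_s)|\Lambda_s|-CU$.
Returning to the field $h$ adds the mean of $(h_s-h)N_b(\Lambda_s)$. It remains
to bound the average of $U$ over $\cD$.

Let $U_\square(t)$ be the mean number of disagreements between $X^1$ and $X^2$
in a cube $\square$, up to time $t$. Its rate of increase is the mean of
$\int_\square|\lambda^1-\lambda^2|\,d\xi$. We have
$\lambda^1\le e^2\lambda+\cB(\lambda^1,\lambda)$. The contribution of early
times is therefore at most $Cnt_0+B_\square$, where $\sum_\square B_\square$
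has average at most $H$ by Eq.~(\ref{cond}). At later times
$\lambda^i=zW^iy^i$, so
\be
|\lambda^1-\lambda^2|\le C\big(|W^1-W^2|+|y^1-y^s|+|y^2-y^s|+|h-h_s|\big),
\qquad y^s_t=e^{-(1-t)K\rho^s}.
\ee
The integral of $|W^1-W^2|$ over a cube is at most $C$ times the number of
disagreements within range. Hence
\be
U_\square(t)\le a_\square+C\int_0^t\ \sum_{{\rm dist}(\square',\square)\le r_0}
U_{\square'}(t')\,dt' ,
\label{gron}
\ee
where $a_\square$ collects the early term and the last three terms above.

Always $a_\square\le Cn+B_\square$. Consider the cubes within $R/2+r_0$ of the
boundary of $\Lambda_s$. For large $R$ they lie, with their
$r_0$-neighborhoods, in the rim. The sum of $a_\square$ over them has average
at most $C\cE$. This follows from Lemmas~2 and~4 for $y^1$, and from Lemma~2
and Eq.~(\ref{ref}) for $y^2$.

Iterating Eq.~(\ref{gron}) gives
$U_\square(1)\le\sum_{\square'}\Gamma(\square-\square')\,a_{\square'}$. The
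$i$th iterate has total weight at most $C^i/i!$ and range $ir_0$. So $\Gamma$
has a bounded sum, and its sum over distances beyond $R/2$ is at most
$Ce^{-R}$. The distant cubes contribute at most
$CR^de^{-R}n\,\E j_\ell+CH$ on average. Altogether the average of $U$ is at
most $C\cE$. $\square$

\subsection{Phase coexistence}

Let $\tilde\varrho$ equal $\varrho$ on $\Delta$ and $\rho^s$ on $\Lambda_s$.
Compare the first integrand of Eq.~(\ref{F}) for $\tilde\varrho$ with the one
for $\varrho$, restricted to $\Delta$. They differ only within $r_0$ of the
boundary of $\Delta$, and the total difference is at most
$C\sum_s\int_{\rm rim}|\varrho-\rho^s|$. Also $F[\tilde\varrho]\ge c_1j_\ell$,
where $c_1=c_1(\theta)$ does not depend on $R$. Lemmas~2--4, with
$\varphi\ge-z$ at early times, give
\be
\E\int_\Delta\int_0^1\varphi[\lambda^{\cD}]\,dt\,d\xi\ \ge\
-n\,p_L(h)\,\E|\Delta|+c_1n\,\E j_\ell-C\cE .
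\ee
Add Lemma~5 for both signs, and use Eq.~(\ref{cond}). By convexity,
$p_L(h)-p_L(h_s)\ge(h-h_s)p_L'(h_s)$. We obtain
\be
H\ \ge\ c_1n\,\E j_\ell-C\cE
+\sum_{s=\pm}(h_s-h)\big[\E N_b(\Lambda_s)-n\,p_L'(h_s)\,\E|\Lambda_s|\big].
\label{balance}
\ee
Choose $R$, then $\delta_0$, then $\eta$, so that the part of $C\cE$
proportional to $n\,\E j_\ell$ is at most $\frac12c_1n\,\E j_\ell$.

We claim that for all $\ell\le L/4$,
\be
\E j_\ell\le C_R\,n^{-3/4}\,(L^de^{-\ell}+1).
\label{Peierls}
\ee
Suppose this holds for all $\ell'<\ell$. At most $(4R+1)j_{\ell'}/\ell'$
contours have diameter at least $\ell'$. A summation by parts bounds the mean
volume of the filled small contours by
\be
C_R\sum_{\ell'<\ell}(\ell')^{d-2}\,\E j_{\ell'}\le C_R\,n^{-3/4}L^d=o(1)L^d ,
\label{fill}
\ee
uniformly in $\ell$. For $\ell=1$ this volume is zero.

Outside the filled contours, the cubes of $\Lambda_s$ have sign $s$. Also
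$\E|\Delta|=o(1)L^d$, because bad cubes are rare. It follows that
$\E|\Lambda_s|=(\frac12+o(1))L^d$ and
$\E\int_{\Lambda_s}|\varrho-\rho^s|=o(1)L^d$. The martingale property of
$\lambda$ and Lemma~2 give
$\E N_b(\Lambda_s)=n\,\E\int_{\Lambda_s}\varrho_b+o(1)\,nL^d$. Therefore
\be
\E N_b(\Lambda_s)=n\,(b_s+o(1))\,\E|\Lambda_s| .
\ee
Since $p_L'(h_\pm)=b_\pm\mp\delta_0$ and $h_-<h<h_+$, both terms of the sum in
Eq.~(\ref{balance}) are nonnegative for small $\eta$. Thus
$n\,\E j_\ell\le C_Rn^{1/4}H$. With Eq.~(\ref{H}) and $n$ large, this is
Eq.~(\ref{Peierls}), with a constant that does not depend on $\ell$ or on the
constant in Eq.~(\ref{fill}). The induction is complete.

Now take $\ell=\lfloor L/4\rfloor$. A large contour exists with probability at
most $(4R+1)\,\E j_\ell/\ell$, which tends to zero as $L\to\infty$. When there
is none, one of $\Lambda_\pm$ is the whole box. Equation~(\ref{fill}) and
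Lemma~2 then give
\be
\limsup_{L\to\infty}\ \E\min_{s=\pm}\Big|\frac{N_b}{nL^d}-b_s\Big|=o(1).
\ee
The mean of $N_b/(nL^d)$ is $(b_-+b_+)/2$, so each value has probability
$\frac12+o(1)$. This is the bimodality in part (i).

Bimodality implies, for $x>0$ and large $L$,
\be
p_L(h\pm x)\ge p_L(h)\pm x\,b_\pm-o(1)\,x-\frac{\ln3}{nL^d}.
\ee
Let $L\to\infty$ along a subsequence on which $h$ converges, to $h_c=o(1)$. At
$h_c$, the right derivative of $p$ is at least $b_+-o(1)$ and the left
derivative is at most $b_-+o(1)$. The reverse inequalities follow from
$p=p_{\rm mf}+o(1)$ and convexity.

By Eq.~(\ref{Leg}), $V$ is linear between the corresponding overlaps. Its slope
satisfies $e^{\beta\epsilon_c}=1+\zeta_*e^{h_c}/(n\Omega_a)$, and
\be
\Sigma=\beta\epsilon_cQ_{\rm high}-\frac{p(\epsilon_c)-p(0)}{\rho_0}.
\ee
Lemma~3 turns these relations into Eq.~(\ref{Sigma}), which proves part (i).
The constants in the proof depend on the state point only through bounds on the
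fugacities, on $\rho^\pm$ and $b_+-b_-$, and on the constant in
Eq.~(\ref{coer}). These bounds are uniform on compact subsets of the region
(\ref{crit}).

\subsection{High temperatures and fixed density}

If convex functions converge to a differentiable limit, their one-sided
derivatives converge uniformly on compact sets. When Eq.~(\ref{crit}) fails,
$p_{\rm mf}$ is differentiable in $\ln\zeta$ by Lemma~1. Its derivative $b$
runs from $0$ to $\infty$. By Lemma~3, all jumps of the overlap are $o(1)$ on
any compact range of $\ln\zeta$. By monotonicity, the overlap is below $\delta$
on one side of a large enough range and above $1/\delta$ on the other. This
proves part (ii).

At fixed density, the equivalence of ensembles for stable finite-range
interactions~\cite{Ruelle} gives Eq.~(\ref{Leg}) with $p$ replaced by
\be
\Psi(\ln\zeta)=\inf_z\big[\,p(z,\zeta)-2\rho_0\ln z\,\big].
\ee
Equal fugacities for the two copies suffice, by symmetry and convexity. The
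pressure is jointly convex in $(\ln z,\ln\zeta)$. By Lemma~3, $\Psi$ converges
locally uniformly, as $\eta\to0$, to the same expression $\Psi_{\rm mf}$ formed
with $p_{\rm mf}$.

A number $b$ is a subgradient of $\Psi_{\rm mf}$ only if $(2\rho_0,b)$ is a
subgradient of $p_{\rm mf}$ at a minimizing $z$. The subgradients of
$p_{\rm mf}$ form the convex hull of the points $(2m+2b,b)$ given by the
minimizers of $\Phi$. By Lemma~1, this hull is a point, or a segment whose ends
have different densities. It contains at most one point with first coordinate
$2\rho_0$. So $\Psi_{\rm mf}$ is differentiable.

One of these minimizers has density at most $\rho_0$, which gives
$z\le\rho_0e^{v\rho_0}$. Every minimizer satisfies $b\le\zeta z^2$ and
$m^2\le1/(w\zeta)$. Hence $\Psi_{\rm mf}'$ runs from $0$ to $\rho_0$. Since
$Q_{12}\le1$ at fixed particle number, the argument for part (ii) shows that
every jump of the overlap is $o(1)$. This proves part (iii).

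\end{document}
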